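\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\gq}{\gamma_2}

\title{Small and large quasi-kernels:\protect\\a short proof of the weighted transfer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An independent set in a digraph is a quasi-kernel if it reaches all
vertices in at most two steps. Ai, Gutin, Liu and Meng recently showed
that the Small and Large Quasi-kernel Conjectures are equivalent. Their
main result turns a weighted lower bound on closed out-neighbourhoods of
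quasi-kernels into an upper bound on the size of a quasi-kernel, in terms
of the independence number and a matching parameter. We give a short
proof of this result at full strength. We delete redundant vertices from
a quasi-kernel and match the remaining ones, with a controlled number of
exceptions, to distinct neighbours. One application of Hall's theorem
then gives the bound. For the equivalence of the two conjectures, even
Hall's theorem is not needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider finite digraphs with no loops and no parallel arcs; two
vertices may be joined in both directions. Adjacency, independent sets
and matchings always refer to the underlying graph. For $X\subseteq V(D)$,
we denote by $N^+(X)$ the set of vertices outside $X$ with an in-neighbour
in $X$, and put $N^+[X]=X\cup N^+(X)$. A \emph{quasi-kernel} of $D$ is an
independent set $Q$ with $N^+[N^+[Q]]=V(D)$. By a theorem of Chv\'atal and
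Lov\'asz~\cite{CL}, one always exists.

Call $D$ \emph{source-free} if each of its vertices has an in-neighbour.
The following problem goes back to Erd\H{o}s and Sz\'ekely;
see~\cite{Survey} for its history.
\begin{conjecture}[Small Quasi-kernel Conjecture]\label{conj:small}
If $D$ is source-free and has $n$ vertices, then some quasi-kernel of $D$
has at most $n/2$ vertices.
\end{conjecture}
This is known, for example, when $D$ has a kernel~\cite{Hulst}, when its
underlying graph is 4-colourable~\cite{KLS}, and when $D$ is an oriented
split graph~\cite{NSS}. Spiro~\cite{Spiro} posed a companion problem, in
which sources are permitted.
\begin{conjecture}[Large Quasi-kernel Conjecture]\label{conj:large}
If $D$ has $n$ vertices, then $|N^+[Q]|\ge n/2$ for some quasi-kernel $Q$
of $D$.
\end{conjecture}
Spiro derived Conjecture~\ref{conj:large} from
Conjecture~\ref{conj:small}. Ai, Liu and Peng~\cite{ALP} proved the
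opposite implication with $2n/3$ in place of $n/2$, and Ai, Gutin, Liu and
Meng~\cite{AGLM} removed this loss. Reductions for sublinear bounds were
given by Rutschmann~\cite{Rutschmann} and Spiro~\cite{Spiro2}.

To state the theorem of~\cite{AGLM}, let $\alpha(D)$ be the independence
number of $D$ and $\gq(D)$ the size of a smallest quasi-kernel. The
digraph $D$ has property \textup{($W_\theta$)} if for each
$f:V(D)\to\mathbb Z_{\ge0}$ there is a quasi-kernel $K$ such that
\[
 f\bigl(N^+[K]\bigr)\ge\theta f(V(D)),
 \qquad\text{where } f(X)=\sum_{x\in X}f(x).
\]

\begin{theorem}[Ai, Gutin, Liu and Meng~\cite{AGLM}]\label{thm:transfer}
Suppose that $D$ is source-free and has property \textup{($W_\theta$)},
where $0<\theta\le1/2$. If $I$ is any maximum independent set of $D$ and
$\mu$ is the size of a largest matching between $I$ and
$V(D)\setminus I$, then
\[
 \gq(D)\le\big\lfloor(1-\theta)\alpha(D)+\theta\mu\big\rfloor
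 \le\big\lfloor(1-\theta)|V(D)|\big\rfloor.
\]
\end{theorem}

Two consequences are drawn in~\cite{AGLM}. For $\theta=1/2$, the first
says that Conjectures~\ref{conj:small} and~\ref{conj:large} are equivalent.
\begin{corollary}[\cite{AGLM}]\label{cor:equivalence}
Let $0<\theta\le1/2$. The inequality $\gq(D)\le(1-\theta)|V(D)|$ holds for
all source-free digraphs $D$ if and only if all digraphs $D$ have a
quasi-kernel $Q$ with $|N^+[Q]|\ge\theta|V(D)|$.
\end{corollary}
The second concerns \emph{break digraphs}, that is, digraphs without
opposite arcs whose vertex set splits into two parts, one inducing an
acyclic digraph and the other a tournament.
\begin{corollary}[\cite{AGLM}]\label{cor:break}
Conjecture~\ref{conj:small} holds for break digraphs.
\end{corollary}

Our contribution is a simpler proof of Theorem~\ref{thm:transfer}. The
only earlier proof we know of is the one in~\cite{AGLM}. It partitions the
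digraph into three parts by alternating paths, classifies the matching
edges by their direction, shrinks a quasi-kernel while retaining
prescribed vertices, and counts the vertices reached in each class. We
need no partition, no classification of edges and no prescribed vertices.
Instead, we read the bound as
\[
 \mu+(1-\theta)(\alpha(D)-\mu)
\]
and account for its two terms separately. After at most
$(1-\theta)(\alpha(D)-\mu)$ vertices of a suitable quasi-kernel are set
aside, the rest yield a matching between $I$ and its complement, so there
are at most $\mu$ of them.

Two ingredients come from earlier work. The weighting, in which each
unmatched vertex of $I$ gives one unit to an in-neighbour, is that
of~\cite{AGLM}; related weightings occur in~\cite{ALP,Break,Rutschmann}.
Shrinking a quasi-kernel without changing its out-neighbourhood, and the
associated use of private out-neighbours, go back
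to~\cite{KLS,Hulst,AGGYZ,ALP}. The new step is to combine the private
out-neighbours with the edges of a given matching into a single matching.
This is done in Section~\ref{sec:private}. Section~\ref{sec:transfer}
completes the proof, and Section~\ref{sec:applications} recalls how the
corollaries follow.

\section{Private out-neighbours and matchings}\label{sec:private}

Let $Q$ be an independent set and $x\in Q$. A vertex $v$ is a
\emph{private out-neighbour} of $x$ if $x$ is the only in-neighbour of $v$
in $Q$. A matching \emph{covers} the ends of its edges.

\begin{lemma}\label{lem:private}
Let $K$ be a quasi-kernel of a digraph $D$, and let $M$ be a matching.
Then there are a quasi-kernel $Q\subseteq K$ and a matching $M'$ that
covers every vertex of $Q$ which is covered by $M$ or has an in-neighbour
in $N^+[K]$.
\end{lemma}

\begin{proof}
Take a smallest quasi-kernel $Q\subseteq K$ with $N^+(Q)=N^+(K)$, and let
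$P$ be the set of vertices of $Q$ that have a private out-neighbour. Then
\begin{equation}\label{eq:minimal}
 \text{no vertex of $Q\setminus P$ has an in-neighbour in $N^+[K]$.}
\end{equation}
Indeed, suppose that $u\to x$ with $x\in Q\setminus P$ and $u\in N^+[K]$.
Since $x\notin P$, we have $N^+(Q\setminus\{x\})=N^+(Q)$. Thus
$Q\setminus\{x\}$ still reaches every vertex other than $x$ within two
steps. It also reaches $x$ through $u$, because the independence of $K$
gives $u\in N^+(K)=N^+(Q\setminus\{x\})$. This contradicts the choice of
$Q$.

Pair each vertex of $P$ with one of its private out-neighbours, and pair
each vertex of $Q\setminus P$ that is covered by $M$ with its mate in $M$.
All these partners lie outside $Q$. Partners of the first kind are
distinct by privacy, and those of the second kind are distinct because $M$
is a matching. Moreover, a partner $v$ of the first kind is not adjacent
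to any $x\in Q\setminus P$: an arc $x\to v$ would contradict privacy, and
an arc $v\to x$ would contradict~\eqref{eq:minimal}. Hence no vertex is a
partner of both kinds, and the pairs form a matching $M'$. It covers every
vertex of $Q$ covered by $M$. It also covers $P$, which
by~\eqref{eq:minimal} contains every vertex of $Q$ with an in-neighbour in
$N^+[K]$.
\end{proof}

\section{Matched independent sets and the transfer}\label{sec:transfer}
\subsection{An exchange lemma}

Hall's theorem~\cite{Hall} states that a finite bipartite graph with parts
$A$ and $B$ has a matching covering $A$ if every $Y\subseteq A$ has at
least $|Y|$ neighbours in $B$. The first paragraph of the next proof is
the standard argument for Berge's maximum stable set lemma;
see~\cite{LM}.

\begin{lemma}\label{lem:exchange}
Let $I$ be a maximum independent set of a graph $G$, and let $X$ be an
independent set such that some matching covers $X\cap I$. Then there is a
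matching of size $|X|$ between $I$ and $V(G)\setminus I$.
\end{lemma}

\begin{proof}
Every $Y\subseteq X\setminus I$ has at least $|Y|$ neighbours in $I$;
otherwise, replacing these neighbours by $Y$ would turn $I$ into a larger
independent set. As $X$ is independent, these neighbours lie in
$I\setminus X$. By Hall's theorem, $X\setminus I$ can be matched into
$I\setminus X$.

The given matching matches $X\cap I$ into $V(G)\setminus(X\cup I)$, since
both $X$ and $I$ are independent. These two matchings are vertex-disjoint,
and their union is as required.
\end{proof}

\subsection{Proof of the transfer theorem}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Write $\alpha=\alpha(D)$. Fix a matching $M$ of size $\mu$ between $I$ and
$V(D)\setminus I$, and let $J$ be the set of the $\alpha-\mu$ vertices of
$I$ that it does not cover. As $D$ is source-free, each $x\in J$ has an
in-neighbour $p(x)$. Applying \textup{($W_\theta$)} to
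$f(v)=|\{x\in J:p(x)=v\}|$, we obtain a quasi-kernel $K$ such that
$p(x)\in N^+[K]$ for at least $\theta|J|$ vertices $x\in J$. In other
words, the set
\[
 Z=\{x\in J:p(x)\notin N^+[K]\}
\]
has at most $(1-\theta)|J|$ elements.

Every vertex of $I\setminus Z$ is covered by $M$ or has an in-neighbour in
$N^+[K]$. So Lemma~\ref{lem:private} gives a quasi-kernel $Q$ and a
matching that covers $(Q\setminus Z)\cap I$. By Lemma~\ref{lem:exchange}
with $X=Q\setminus Z$, we have $|Q\setminus Z|\le\mu$. Therefore
\[
 |Q|\le\mu+(1-\theta)(\alpha-\mu)=(1-\theta)\alpha+\theta\mu
 \le(1-\theta)|V(D)|,
\]
where the last step uses $\theta\le1-\theta$ and $\alpha+\mu\le|V(D)|$.
Since $|Q|$ is an integer, the theorem follows.
\end{proof}

The corollaries use only the bound $\gq(D)\le(1-\theta)n$, where
$n=|V(D)|$, and for this Lemma~\ref{lem:private} is enough. Let $M$ be a
maximum matching of the whole underlying graph, of size $\nu$, and let $J$
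consist of all $n-2\nu$ vertices that it does not cover. Define $K$, $Z$
and $Q$ as above. The independent set $Q\setminus Z$ is now covered by a
matching, so it has at most $\nu$ vertices, and
\[
 |Q|\le\nu+(1-\theta)(n-2\nu)=(1-\theta)n-(1-2\theta)\nu\le(1-\theta)n.
\]

\section{Equivalence of the conjectures and break digraphs}
\label{sec:applications}

For completeness, we recall the deductions of the two corollaries
from~\cite{AGLM}. Nothing in this section is new or is used in the proof
of Theorem~\ref{thm:transfer}.

\subsection{The two conjectures}

\begin{proof}[Proof of Corollary~\ref{cor:equivalence}]
The `only if' direction is a result of Spiro~\cite{Spiro}; for general
$\theta$, see also~\cite{ALP}, where the arcs are reversed.

For the `if' direction, Theorem~\ref{thm:transfer} shows that it suffices
to verify \textup{($W_\theta$)} for every digraph $D$. We use the blow-up
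argument of~\cite{Spiro,AGLM}. Given $f$ and a positive integer $t$,
replace each vertex $v$ by $tf(v)+1$ pairwise nonadjacent copies, and each
arc by all the corresponding arcs between copies. By assumption, the new
digraph has a quasi-kernel $Q$ with $|N^+[Q]|\ge\theta t f(V(D))$. The
vertices of $D$ with a copy in $Q$ form a quasi-kernel $K$ of $D$, and
$N^+[Q]$ consists of copies of vertices of $N^+[K]$. Hence
\[
 f\bigl(N^+[K]\bigr)\ge\theta f(V(D))-|V(D)|/t.
\]
So the maximum of the left-hand side over all quasi-kernels of $D$
satisfies this inequality for every $t$, and is at least $\theta f(V(D))$.
\end{proof}

\subsection{Break digraphs}

\begin{proof}[Proof of Corollary~\ref{cor:break}]
Nguyen, Scott and Seymour~\cite[Theorem~3.2]{NSS} showed that, for each
positive integer weighting $g$ of a break digraph $D$, some quasi-kernel
$K$ satisfies $g(N^+[K])\ge g(V(D))/2$. Given a nonnegative integer
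weighting $f$, take $g=tf+1$ and let $t$ grow, as above. This shows that
$D$ has property \textup{($W_{1/2}$)}, so Theorem~\ref{thm:transfer}
applies whenever $D$ is source-free.
\end{proof}

\end{document}
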